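\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dy}{\,\mathrm{d}y}

\begin{document}
\title{\bf Why is the mode not elicitable relative to unimodal distributions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A statistical functional is elicitable if it is the unique minimizer of an
expected score. \citet{HMF2022} proved that the mode lacks this property on the
class of continuous densities with a unique local maximum. We give a short proof
of their theorem, consisting of one application of dominated convergence and one
subtraction of integrals. It shows that the score accumulated over an interval
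of outcomes cannot depend on the forecast. The argument also covers smooth
log-concave densities. For the companion result that the mode is not
identifiable, a single mixture of two Laplace densities suffices.
\end{abstract}

\noindent
\textit{MSC2020 classes:} 62C99; 62F07; 62F10

\section{Introduction}

Let $\F$ be a class of continuous probability densities on $\R$, each attaining
its global maximum at exactly one point, its mode. A scoring function is a
measurable map $s\colon\R\times\R\to\R$, where $s(x,y)$ is the loss incurred by
the forecast $x$ when the outcome is $y$. We call $s$ \emph{$\F$-consistent} for
the mode if, for every $f\in\F$ and every $z\in\R$, the function $s(z,\cdot)f$
is integrable and
\begin{equation}\label{eq:cons}
\int s(x,y)f(y)\dy\le\int s(z,y)f(y)\dy,
\qquad\text{where $x$ is the mode of $f$.}
\end{equation}
The score is \emph{strictly} $\F$-consistent if, in addition, the inequality is
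strict whenever $z\ne x$. When such a score exists, the mode is
\emph{elicitable} relative to $\F$. See \citet{Gneiting2011} for the role of
these notions in forecast evaluation.

The usual way to rule out elicitability is to show that the level sets of a
functional are not convex \citep{Osband1985}. This does not work for the mode,
which is preserved when densities with a common mode are mixed. Nevertheless,
\citet{Heinrich2014} proved that the mode is not elicitable relative to general
Lebesgue densities. \citet{DearbornFrongillo2020} pointed out that the case of
densities with a unique local maximum remained open, and \citet{HMF2022} settled
it in the negative. Theirs is the only proof for this class that we know of. Our
description and numbering refer to its arXiv version.

Their proof has three stages. By approximating uniform densities, they first
show that $s(x,\cdot)$ and $s(z,\cdot)$ agree almost everywhere outside the
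interval between $x$ and $z$ (their Lemma~2). Repeated use of Fubini's theorem
for null sets then gives a representation of $s$ almost everywhere in the plane,
with a possible jump across the diagonal (their Theorem~3 and Lemma~4). A second
approximation argument, with forecasts chosen outside an exceptional null set,
excludes the jump (their Lemma~5).

In this note we show that the second and third stages can be dispensed with. The
ingredients that we keep are due to \citet{HMF2022}: approximating a uniform
density with a prescribed mode, subtracting integrals over nested intervals, and
recovering a function from its integrals all occur in their first stage. What
changes is the order of the argument. Instead of fixing two forecasts and
varying the interval, we fix the interval and vary the forecast, comparing each
forecast outside the interval with the nearest endpoint. This treats all
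forecasts and all intervals at once. Almost-everywhere statements are needed
only in the final step, and only in one variable. We also use an explicit
approximating sequence, which is dominated by its first term.

Section~\ref{sec:elic} contains the complete proof, which relies on no earlier
result about elicitability. Section~\ref{sec:ident} treats identifiability.

\section{Elicitability results}\label{sec:elic}

Let $\F_0$ be the class of continuous probability densities on $\R$ that have a
unique local maximum.

\begin{theorem}[\citealp{HMF2022}]\label{thm:main}
The mode is not elicitable relative to $\F_0$.
\end{theorem}

The conclusion passes to every class containing $\F_0$. Each density used in the
proof is strictly increasing up to its mode and strictly decreasing afterwards,
so it does not matter whether flat pieces of a density are counted as local
maxima.

From now on, $s$ is an $\F_0$-consistent score for the mode, and `interval'
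means compact interval of positive length. For a forecast $x\in\R$ and an
interval $I$, put
\[
S(x,I)=\int_I s(x,y)\dy .
\]
This integral converges absolutely, because the Laplace density
$\frac12e^{-|y|}$ belongs to $\F_0$ and is bounded away from zero on $I$. We
show that $S(x,I)$ does not depend on $x$, beginning with forecasts inside $I$.

\begin{lemma}\label{lem:inside}
If $x,z\in I$, then $S(x,I)=S(z,I)$.
\end{lemma}

\begin{proof}
Let $d(y)$ be the distance from $y$ to $I$, and set
\[
f_n(y)=e^{-n\,d(y)}+\tfrac1n\,e^{-|y-x|},\qquad n\ge1 .
\]
Since $x\in I$, the first summand is nondecreasing to the left of $x$ and
nonincreasing to the right of $x$, and the second is strictly so. Hence $f_n$ is
a positive multiple of a density in $\F_0$ with mode $x$, and therefore
satisfies \eqref{eq:cons}. As $n\to\infty$, the functions $f_n$ decrease
pointwise to the indicator $\mathds 1_I$, and both $s(x,\cdot)f_1$ and
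$s(z,\cdot)f_1$ are integrable. Dominated convergence in \eqref{eq:cons} gives
$S(x,I)\le S(z,I)$. Exchanging $x$ and $z$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an interval $I$ and a forecast $x\notin I$. Let $c$ be the endpoint of $I$
nearest to $x$, and let $K$ be the interval with endpoints $x$ and $c$. Then
$I\cap K=\{c\}$, and both $K$ and $I\cup K$ are intervals containing $x$ and
$c$. By Lemma~\ref{lem:inside},
\begin{equation}\label{eq:key}
S(x,I)=S(x,I\cup K)-S(x,K)=S(c,I\cup K)-S(c,K)=S(c,I).
\end{equation}
As $c\in I$, this and Lemma~\ref{lem:inside} show that $S(x,I)$ has the same
value for all $x\in\R$.

In particular, $s(0,\cdot)-s(1,\cdot)$ integrates to zero over every interval.
It therefore vanishes almost everywhere, since a locally integrable function is
almost everywhere the derivative of its indefinite integral. Thus the forecasts
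$0$ and $1$ have the same expected score under $\frac12e^{-|y|}$, whose mode is
$0$. So $s$ is not strictly $\F_0$-consistent.
\end{proof}

We close the section with three comments, none of which is needed for the proof.

First, the class $\F_0$ was used only to make $S$ finite, to supply the sequence
$f_n$, and to provide one density with mode $0$. Any other approximation of
$\mathds 1_I$ with prescribed mode serves equally well, as long as dominated
convergence applies. So the extension to other classes noted by \citet{HMF2022},
including smooth unimodal densities, is retained. For example, the mode is not
elicitable relative to the smooth, strictly log-concave densities. To see this,
let $\psi=d^2e^{-1/d}$ outside $I$ and $\psi=0$ on $I$. This function is smooth
and convex, and $\psi(y)/y^2\to1$ as $|y|\to\infty$. In Lemma~\ref{lem:inside},
take
\[
f_n(y)=\exp\bigl\{-n\psi(y)-(y-x)^2/n\bigr\}.
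\]
These functions are smooth and strictly log-concave, have their maximum at $x$,
converge pointwise to $\mathds 1_I$, and satisfy
$f_n(y)\le e^{-\psi(y)}\le Ce^{-y^2/2}$ for a constant $C$. The standard normal
density then provides the dominating function and replaces the Laplace density
in the rest of the proof.

Second, \eqref{eq:key} shows why the discrete case is different. On the
integers, with sums in place of integrals, the zero-one loss elicits the mode
and satisfies Lemma~\ref{lem:inside}. But the shared endpoint $c$ then carries
mass, and the subtraction fails.

Third, \eqref{eq:key} is an instance of the mechanism behind the selective
CxLS* property of \citet[Section~3.1]{FFHR2021}: if two distributions share an
optimal forecast, then a forecast that is optimal for a proper mixture of them
is optimal for both. Here the two distributions are uniform on $I$ and on $K$,
and the shared forecast is $c$.

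\section{Identifiability results}\label{sec:ident}

The mode is \emph{identifiable} relative to $\F$ if there is a measurable
$v\colon\R\times\R\to\R$ such that, for every $f\in\F$ and $x\in\R$, the
function $v(x,\cdot)f$ is integrable, with integral zero exactly when $x$ is the
mode of $f$. \citet{HMF2022} obtained the next result by approximating uniform
densities once more. No limit is needed, however. The mixture argument of
\citet[Lemma~1]{DearbornFrongillo2020}, originally carried out with two
separated bumps, works inside $\F_0$ if the bumps are replaced by Laplace
densities.

\begin{theorem}[\citealp{HMF2022}]\label{thm:ident}
The mode is not identifiable relative to $\F_0$.
\end{theorem}

\begin{proof}
Let $f(y)=\frac12e^{-|y|}$, $g(y)=f(y-1)$ and $h=(3f+g)/4$. The density $h$ is
strictly increasing on $(-\infty,0]$ and strictly decreasing on $[1,\infty)$,
and for $0<y<1$,
\[
8h'(y)=-3e^{-y}+e^{y-1}<-3/e+1<0 .
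\]
Thus $f$ and $h$ belong to $\F_0$ and have mode $0$. If $v$ identified the mode,
then $v(0,\cdot)$ would integrate to zero against $f$ and $h$, and hence against
$g=4h-3f$. This is impossible, since $g\in\F_0$ has mode $1$.
\end{proof}

\end{document}
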